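# A short proof of the Bäuerle–Rieder theorems on partially observable risk-sensitive control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäuerle and Rieder established Bellman equations and optimal policies for partially observable Markov decision processes with a general utility of the accumulated cost. We give a short, self-contained proof of their finite- and infinite-horizon theorems. It uses no continuity of the Bayes filter or of its transition kernel. Instead, Fatou's lemma carries a one-sided convergence of measures through the unnormalized update. The proof works for lower semicontinuous transition densities and for utilities that are neither concave nor convex.

## 1. Introduction

### Known results

The main results of Bäuerle and Rieder [3] are, in the arXiv numbering, Theorem 3.3 (finite horizon) and Theorems 6.1 and 6.2 (infinite horizon, for concave and convex utilities). Their proof has four parts.

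1. It builds a Markov decision process on conditional distributions and cites the sufficiency of Markov policies [7, Theorem 18.4].
2. It argues that the observation law and the Bayes update are weakly continuous, using [7, Theorem 17.11] repeatedly.
3. It invokes a selection theorem and a structure theorem [2, Proposition 2.4.3 and Theorem 2.3.8].
4. It passes to the infinite horizon by separate derivative estimates for concave and convex utilities.

Part 2 is the delicate one. Under the stated hypotheses the Bayes update can in fact be discontinuous (Section 4).

The established way to handle a discontinuous update is to prove weak continuity of the transition kernel of the filter process. Feinberg, Kasyanov and Zgurovsky [4, 5] do this in great generality, without assuming densities. Kara, Saldi and Yüksel [9] give a more concise proof for the standard partially observable model, through total variation continuity of the observation law and convergence of the posteriors in mean. Such arguments replace part 2 by a longer one and still rely on the general theory of Markov decision processes.

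### What is new

We prove all three theorems of [3], under weaker hypotheses, without any version of part 2. Once the utility is nonnegative, extra mass in the initial measure can only increase the cost. Lower semicontinuity of the value therefore needs only a *lower* bound on the updated measures, and Fatou's lemma supplies that bound (Lemma 2).

One application of Tonelli's theorem (Lemma 1) and an induction replace the sufficiency and structure theorems. One pathwise inequality replaces part 4. We assume only basic measure theory, including the portmanteau theorem. The standard measurable selection step is proved in the appendix.

Several ingredients are known:

- Unnormalized filters are classical; see [8] for the risk-sensitive case.
- So is the homogeneous form of the Bellman equation; see [10, Section IV].
- The one-sided convergence is that of the weak topology on valuations in domain theory [6].
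- For fully observed models, [1] shows that finite-horizon values converge without concavity or convexity.

The contribution is the use of one-sided convergence in the homogeneous Bellman equation, and the resulting proof.

## 2. The model and the theorem

Let $E_X,E_Y,A$ be Borel subsets of Polish spaces. The state is $(x,y)\in E_X\times E_Y$, and only $x$ is observed. The feasible actions are the nonempty sections $D(x)$ of a Borel set $D\subset E_X\times A$.

Action $a$ costs $c(x,y,a)$. The next state has probability density $q(x',y'|x,y,a)$ with respect to a product $\lambda\otimes\nu$ of $\sigma$-finite measures. The discount factor is $\beta\in(0,1]$. We write lsc for lower semicontinuous, and assume:

- **(A1)** The utility $U:[0,\infty)\to\mathbb R$ is continuous and nondecreasing.
- **(A2)** If $x_k\to x$ and $a_k\in D(x_k)$, then a subsequence of $(a_k)$ converges to a point of $D(x)$. In particular, $D(x)$ is compact.
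- **(A3)** $c$ is continuous and $0\le\underline c\le c\le\overline c<\infty$.
- **(A4)** $q$ is jointly lsc.

The paper [3] assumes in addition that $U$ is strictly increasing, $\underline c>0$, and $q$ is continuous and bounded. For the infinite horizon it also assumes that $U$ is concave or convex.

**Values.** A policy $\pi=(g_0,g_1,\dots)\in\Pi$ chooses the action $g_n(h_n)\in D(x_n)$ as a Borel function of the observed history $h_n=(x_0,a_0,\dots,x_n)$. Write $\mathbb E^\pi_{xy}$ for expectation under $\pi$ from the state $(x,y)$, and put
$$S_n=\sum_{k<n}\beta^k c(X_k,Y_k,A_k).$$
We allow $n=\infty$ when $\beta<1$.

Let $W=E_Y\times[0,\infty)$. Let $\mathbb P_b(W)$ be the set of probability measures concentrated on $E_Y\times[0,R]$ for some $R$, with the weak topology. For $e=(x,\mu,z)$ in $E=E_X\times\mathbb P_b(W)\times(0,1]$, define
$$V_{n\pi}(e)=\int_W\mathbb E^\pi_{xy}\,U(s+zS_n)\,\mu(dy,ds),\qquad V_n=\inf_{\pi\in\Pi}V_{n\pi}.\tag{1}$$
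If $Y_0$ has law $Q_0$, the value of the original control problem is, by definition, $J_n(x)=V_n(x,Q_0\otimes\delta_0,1)$.

**The update.** For $a\in D(x)$ and $x'\in E_X$, define a measure $K=K(e,a,x')$ on $W$ by
$$\int\varphi\,dK=\int_W\left[\int_{E_Y}\varphi\big(y',s+zc(x,y,a)\big)\,q(x',y'|x,y,a)\,\nu(dy')\right]\mu(dy,ds).\tag{2}$$
Its total mass $m(e,a,x')$ is a probability density in $x'$ with respect to $\lambda$. The Bayes update is $\Psi=K/m$ where $0<m<\infty$. In all other cases put $\Psi=\mu$. This is a Borel map into $\mathbb P_b(W)$, since its value on each Borel set is a Borel function of $(e,a,x')$.

**Operators.** A decision rule is a Borel map $f:E\to A$ with $f(e)\in D(x)$. For Borel $v$ bounded below, put
$$Lv(e,a)=\int v\big(x',\Psi(e,a,x'),\beta z\big)\,m(e,a,x')\,\lambda(dx'),$$
$$T_fv(e)=Lv(e,f(e)),\qquad Tv(e)=\inf_{a\in D(x)}Lv(e,a).$$
These operators are monotone. The rule $f$ is a *minimizer* of $v$ if $T_fv=Tv$. Let $\mathcal C(E)$ be the set of real-valued lsc functions $v\ge V_0$ on $E$.

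**Markov policies.** A Markov policy is a sequence $(f_0,f_1,\dots)$ of decision rules. Started from $e_0=e$, it acts by
$$a_n=f_n(e_n),\qquad e_{n+1}=\big(x_{n+1},\Psi(e_n,a_n,x_{n+1}),\beta^{n+1}z\big).$$
For each initial $(\mu,z)$ this defines an element of $\Pi$, whose value at $e$ is given by (1). When $(\mu,z)=(Q_0\otimes\delta_0,1)$, we write $e_n=(x_n,\mu_n(\cdot|h_n),\beta^n)$.

**Theorem.** *Assume (A1)–(A4). For all integers $n,N\ge1$:*

**(a)** *Every Markov policy $\pi=(f_0,f_1,\dots)$ satisfies $V_{n\pi}=T_{f_0}\cdots T_{f_{n-1}}V_0$.*

**(b)** *$V_n\in\mathcal C(E)$ and $V_n=TV_{n-1}$.*

**(c)** *$V_{n-1}$ has a minimizer $f_n^*$. For any such minimizers, the policy*
$$g_k^*(h_k)=f^*_{N-k}\big(x_k,\mu_k(\cdot|h_k),\beta^k\big),\qquad 0\le k<N,$$
*attains $J_N$.*

*Now let $\beta<1$. Put $\underline\kappa=\underline c/(1-\beta)$, $\overline\kappa=\overline c/(1-\beta)$, and*
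$$\underline b(e)=\int U(s+z\underline\kappa)\,d\mu,\qquad \overline b(e)=\int U(s+z\overline\kappa)\,d\mu.$$

**(d)** *$V_\infty$ is the unique $v\in\mathcal C(E)$ with $v=Tv$ and $\underline b\le v\le\overline b$. Moreover, $T^nV_0\uparrow V_\infty$, $T^n\underline b\uparrow V_\infty$ and $T^n\overline b\downarrow V_\infty$.*

**(e)** *$V_\infty$ has a minimizer $f^*$. For any such minimizer, the policy $g_k^*(h_k)=f^*(x_k,\mu_k(\cdot|h_k),\beta^k)$ attains $J_\infty$.*

Parts (a)–(c) contain Theorem 3.3 of [3]. Parts (d) and (e) contain Theorems 6.1 and 6.2.

## 3. Proof

The operators commute with adding constants, so we may subtract $U(0)$ and assume $U\ge0$.

Extend every $v:E\to[0,\infty]$ to finite measures by
$$v(x,t\mu,z)=t\,v(x,\mu,z),\qquad t\ge0,$$
with $0\cdot\infty=0$. Call the enlarged domain $\widehat E$. The integrals in (1) and (2) are linear in $\mu$, so the same formulas apply on $\widehat E$. The normalization in $L$ now cancels:
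$$Lv(e,a)=\int v\big(x',K(e,a,x'),\beta z\big)\,\lambda(dx'),\qquad e\in\widehat E.\tag{3}$$
Here $K(e,a,x')$ is finite for $\lambda$-almost every $x'$.

To treat $V_0,\underline b,\overline b$ together, fix $\kappa\ge0$. Define $V^\kappa_{n\pi}$ and $V_n^\kappa$ by (1), with $S_n+\beta^n\kappa$ in place of $S_n$. Thus $V_0^\kappa(e)=\int U(s+z\kappa)\,d\mu$. Parts (a)–(c) need only $\kappa=0$.

### 3.1. One step of a policy

**Lemma 1.** *Let $\pi=(g_k)\in\Pi$, $e=(x,\mu,z)\in E$ and $a=g_0(x)$. Let $\pi'\in\Pi$ be the continuation $g'_k(h)=g_{k+1}(x,a,h)$. Then*
$$V^\kappa_{n+1,\pi}(e)=LV^\kappa_{n\pi'}(e,a).$$

*Proof.* Conditioning on $(X_1,Y_1)$ gives
$$
\begin{aligned}
&\mathbb E^\pi_{xy}\,U\big(s+z(S_{n+1}+\beta^{n+1}\kappa)\big)\\
&\quad=\iint\mathbb E^{\pi'}_{x'y'}\,U\big(s+zc(x,y,a)+\beta z(S_n+\beta^n\kappa)\big)\,q(x',y'|x,y,a)\,\nu(dy')\,\lambda(dx').
\end{aligned}
$$
Integrate against $\mu$ and move the $\lambda$-integral outside by Tonelli's theorem. By (2), the right side becomes $\int V^\kappa_{n\pi'}(x',K(e,a,x'),\beta z)\,\lambda(dx')$. Now use (3). ∎

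### 3.2. One-sided convergence

For measures on $W$, write $\mu_k\rightsquigarrow\mu$ if
$$\liminf_k\int\varphi\,d\mu_k\ge\int\varphi\,d\mu\qquad\text{for every lsc }\varphi:W\to[0,\infty].$$
The total masses need not converge. In $\widehat E$, write $e_k\rightsquigarrow e$ if $x_k\to x$, $\mu_k\rightsquigarrow\mu$ and $z_k\to z$. This relation passes to subsequences.

Call $v:E\to[0,\infty]$ *regular* if its extension satisfies
$$e_k\rightsquigarrow e\quad\Longrightarrow\quad\liminf_k v(e_k)\ge v(e).$$
Weak convergence implies $\rightsquigarrow$ by the portmanteau theorem. Hence regular functions are lsc on $E$.

The test function may depend on a parameter. If $p_k\to p$ in a metric space, $\mu_k\rightsquigarrow\mu$, and $G\ge0$ is jointly lsc, then
$$\liminf_k\int G(p_k,w)\,\mu_k(dw)\ge\int G(p,w)\,\mu(dw).\tag{4}$$
Indeed, let $\varphi_j(w)$ be the minimum of $G(\cdot,w)$ over the compact set $\{p,p_j,p_{j+1},\dots\}$. Compactness makes $\varphi_j$ lsc, so the left side of (4) is at least $\int\varphi_j\,d\mu$. Since $\varphi_j\uparrow G(p,\cdot)$, monotone convergence gives (4).

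In particular, taking $G=U(s+z\kappa)$ with parameter $z$ shows that $V_0^\kappa$ is regular.

**Lemma 2.** *If $v$ is regular, then $v$ has a minimizer and $Tv$ is regular.*

*Proof.* Let $e_k\rightsquigarrow e$, $a_k\in D(x_k)$ and $a_k\to a\in D(x)$. Fix $x'$ and an lsc function $\varphi\ge0$. Products of nonnegative lsc functions are lsc, so Fatou's lemma shows that the bracket in (2) is lsc in $(x,a,z,y,s)$. Thus (4), with parameter $(x,a,z)$, gives
$$K(e_k,a_k,x')\rightsquigarrow K(e,a,x').$$
For $\lambda$-almost every $x'$, all these measures are finite. Regularity of $v$ and Fatou's lemma in (3) then give
$$\liminf_k Lv(e_k,a_k)\ge Lv(e,a).\tag{5}$$
In particular, $Lv$ is lsc on $\{(e,a):e\in E,\ a\in D(x)\}$. Hence $v$ has a minimizer, by the selection lemma in the appendix.

Now take any $e_k\rightsquigarrow e$. Pass to a subsequence along which $Tv(e_k)$ tends to its lower limit, and choose $a_k\in D(x_k)$ with $Lv(e_k,a_k)\le Tv(e_k)+1/k$. By (A2), we may also assume $a_k\to a\in D(x)$. Then (5) gives $\lim_k Tv(e_k)\ge Lv(e,a)\ge Tv(e)$. ∎

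### 3.3. Finite horizon

Start a Markov policy $\pi=(f_0,f_1,\dots)$ from $e$. After observing $x'$, its continuation is $(f_1,f_2,\dots)$ started from $(x',\Psi(e,f_0(e),x'),\beta z)$. Lemma 1 therefore gives $V^\kappa_{n+1,\pi}=T_{f_0}V^\kappa_{n,(f_1,f_2,\dots)}$. Iterating proves (a), for every $\kappa$.

By Lemma 2, each $v_n=T^nV_0^\kappa$ is regular and has a minimizer $f^*_{n+1}$. We claim that $V^\kappa_{n\pi}\ge v_n$ for all $\pi\in\Pi$. This is clear for $n=0$, and the induction step is
$$V^\kappa_{n+1,\pi}(e)=LV^\kappa_{n\pi'}(e,a)\ge Lv_n(e,a)\ge v_{n+1}(e).$$
By (a), a Markov policy beginning with $f_n^*,\dots,f_1^*$ has value exactly $v_n$. It is therefore optimal from every $e$, and
$$V_n^\kappa=T^nV_0^\kappa.\tag{6}$$
Take $\kappa=0$. Since $V_0\le V_n<\infty$ directly from (1), this proves (b) and (c).

### 3.4. Infinite horizon

On every path,
$$S_n\le S_n+\beta^n\underline\kappa\le S_\infty\le S_n+\beta^n\overline\kappa\le\overline\kappa.$$
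The first two terms increase with $n$ and the fourth decreases, because $\underline c\le c\le\overline c$.

Fix $e\in E$, with $\mu$ concentrated on $E_Y\times[0,R]$. Let $\omega$ be the modulus of continuity of $U$ on $[0,R+\overline\kappa]$. Apply $t\mapsto U(s+zt)$ to the inequalities above, integrate, and take the infimum over policies. By (6), at the point $e$,
$$V_n\le T^n\underline b\le V_\infty\le T^n\overline b\le V_n+\omega(\beta^n\overline\kappa),\tag{7}$$
with the same monotonicity in $n$. Since $\omega(\beta^n\overline\kappa)\to0$, this proves the three limits in (d). The case $n=0$ gives $V_0\le\underline b\le V_\infty\le\overline b$.

A supremum of regular functions is regular. Hence $V_\infty=\sup_nV_n$ is regular and belongs to $\mathcal C(E)$.

Applying $T$ to the middle of (7) gives $T^{n+1}\underline b\le TV_\infty\le T^{n+1}\overline b$, so $TV_\infty=V_\infty$. Likewise, any fixed point $v$ between $\underline b$ and $\overline b$ satisfies $T^n\underline b\le v\le T^n\overline b$, so $v=V_\infty$. This proves (d).

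By Lemma 2, $V_\infty$ has a minimizer $f^*$. For $\pi^*=(f^*,f^*,\dots)$, part (a) gives
$$V_{n\pi^*}=T_{f^*}^nV_0\le T_{f^*}^nV_\infty=V_\infty.$$
Monotone convergence yields $V_{\infty\pi^*}\le V_\infty$, which proves (e). ∎

## 4. Two remarks

Neither remark is used in the proof.

**The meaning of $\mu_n$.** As in [3, Theorem 3.2], $\mu_n(\cdot|h_n)$ is the conditional law of $(Y_n,S_n)$ given the observed history. This is clear for $n=0$. If it holds for $n$, then by (2) the conditional law of $(X_{n+1},Y_{n+1},S_{n+1})$ given $h_n$ is
$$\lambda(dx')\,K(e_n,a_n,x')(dy',ds')=m(e_n,a_n,x')\,\lambda(dx')\;\Psi(e_n,a_n,x')(dy',ds').$$
Conditioning further on $X_{n+1}$ proves it for $n+1$.

**The Bayes update can be discontinuous.** The proof of [3, Theorem 3.3] asserts that $\Psi$ is continuous wherever its denominator is positive. This can fail when $\nu$ is infinite.

Take $E_X=[0,1]$ with Lebesgue measure, $E_Y=\{0,1,2,\dots\}$ with counting measure, a single action and a constant positive cost. Let $q$ depend only on $(x',y')$. Put $q(x',0)=1/2$. For $j\ge1$, let $q(\cdot,j)$ be the symmetric tent of height $1$ on $[2^{-j},2^{1-j}]$.

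Then $q$ is continuous and bounded, its total mass is $\frac12+\sum_{j\ge1}2^{-j-1}=1$, and $m\ge\frac12$ everywhere. The posterior probability of the open and closed set $\{y'=0\}$ equals $1$ at $x'=0$. It equals $1/3$ at the peaks of the tents, which tend to $0$. So $\Psi$ is not weakly continuous. Section 3 shows that the main theorems of [3] nevertheless hold as stated.

## Appendix. Measurable selection

The following fact is standard; compare [2, Proposition 2.4.3]. We include the usual argument by nested balls.

**Selection lemma.** *Assume (A2), and let $\ell:\{(e,a):e\in E,\ a\in D(x)\}\to[0,\infty]$ be lsc. Then there is a decision rule $f$ such that $f(e)$ minimizes $\ell(e,\cdot)$ for every $e$.*

*Proof.* Replacing $\ell$ by $\arctan\ell$, assume that $\ell$ is finite. For closed $C\subset A$, let $\ell_C(e)=\min_{a\in D(x)\cap C}\ell(e,a)$, with $\min\emptyset=\infty$. By (A2), $\ell_C$ is lsc. So the set of $e$ for which $C$ contains a minimum point of $\ell(e,\cdot)$ is the Borel set $\{\ell_C=\ell_A\}$.

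Fix a dense sequence in $A$ and put $C_0(e)=A$. Let $\alpha_j(e)$ be the first point of the sequence for which
$$C_j(e)=C_{j-1}(e)\cap\overline B\big(\alpha_j(e),1/j\big)$$
contains a minimum point. By induction, each $\alpha_j$ is Borel and takes countably many values. The minimum points in $C_j(e)$ form a decreasing sequence of nonempty compact sets, so they have a common point $f(e)$. Then $f=\lim_j\alpha_j$, which is Borel. ∎
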